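\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\om}{\omega}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\acl}{\mathfrak{a}_{\mathrm{closed}}}
\newcommand{\smix}{\mathfrak{s}_{\mathrm{mix}}}
\newcommand{\non}{\mathrm{non}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{Closed almost disjoint refinements and the splitting number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use almost disjoint refinements and mixing functions to assemble maximal almost disjoint (MAD) families from $\aleph_1$ simple pieces. We prove the following in ZFC:

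1) If $\mf{s}=\aleph_1$, then there is a MAD family which is the union of $\aleph_1$ closed sets, that is, $\acl=\aleph_1$. This answers a question of J. Brendle and Y. Khomskii.

2) The reason is a refinement theorem: if $\mf{s}=\aleph_1$, then there are $\aleph_1$ closed almost disjoint families, continuously labelled by reals, such that every infinite set contains members of one of them with all possible labels.

3) If $\mf{b}=\smix=\aleph_1$, where $\smix$ is the splitting number for partitions into infinitely many pieces, then $\mf{a}=\aleph_1$. This strengthens the recent solution of Roitman's problem, and is a partial answer to a question of J. Brendle and D. Raghavan.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the theorem of A. Mathias \cite{Mathias} that no MAD family is analytic. Here a family $\mc{A}\subseteq[\om]^\om$ is \emph{almost disjoint} (AD) if any two of its members have finite intersection, and it is \emph{MAD} if it is infinite and maximal among AD families. The space $[\om]^\om$ carries the Polish topology inherited from $2^\om$.

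To measure how far MAD families are from being simple, J. Brendle and Y. Khomskii \cite{BK} introduced $\acl$, the least number of closed subsets of $[\om]^\om$ whose union is a MAD family. Thus $\aleph_1\leq\acl\leq\mf{a}$, where $\mf{a}$ is the least size of a MAD family. (See \cite{Blass} for the classical cardinal invariants.) The following is known.

\begin{thm}\label{known}$ $
\begin{itemize}
\item[(a)] {\em (see \cite{BK})} In the Hechler model $\acl=\aleph_1<\mf{b}$.
\item[(b)] {\em (see \cite{RS})} If $\mf{d}=\aleph_1$, then $\acl=\aleph_1$.
\item[(c)] {\em (see \cite{BR})} It is consistent that $\mf{b}=\aleph_1<\acl$.
\end{itemize}
\end{thm}

A set $S$ \emph{splits} $X$ if $X\cap S$ and $X\setminus S$ are infinite, and $\mf{s}$ is the least size of a family whose members split all $X\in[\om]^\om$. J. Brendle and D. Raghavan \cite{BR} generalized (a) by deriving $\acl=\aleph_1$ from a strong form of $\mf{s}=\aleph_1$, the existence of a club-splitting sequence of length $\om_1$. As $\mf{s}\leq\mf{d}$, this result and (b) are both partial answers to the following question.

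\begin{que}\label{qBK} (see \cite{BK}, and also \cite{RS}, \cite{BR})
Does $\mf{s}=\aleph_1$ imply $\acl=\aleph_1$?
\end{que}

Our main result is that the answer is yes.

\begin{thm}\label{main}
If $\mf{s}=\aleph_1$, then $\acl=\aleph_1$.
\end{thm}

Since $\mf{h}\leq\mf{b}\leq\mf{a}$, Theorem \ref{known}(c) shows that $\mf{s}$ cannot be replaced here by $\mf{h}$ or $\mf{b}$. The Hechler model, where $\mf{s}=\aleph_1$, shows that $\acl$ cannot be replaced by $\mf{a}$. We will deduce Theorem \ref{main} from a result on almost disjoint refinements.

\begin{df}
A \emph{labelled family} is a pair $(\mc{B},\lambda)$ where $\mc{B}\subseteq[\om]^\om$ is a closed AD family and $\lambda:\mc{B}\to\om^\om$ is continuous. It \emph{refines} $X\in[\om]^\om$ if for every $w\in\om^\om$ there is a $B\in\mc{B}$ with $B\subseteq X$ and $\lambda(B)=w$.
\end{df}

Using different labels for different sets, we see that $\mc{B}$ contains an almost disjoint refinement of the collection of all sets refined by $(\mc{B},\lambda)$.

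\begin{thm}\label{refine}
If $\mf{s}=\aleph_1$, then there are $\aleph_1$ labelled families such that every infinite subset of $\om$ is refined by one of them.
\end{thm}

The proof combines two ways of producing refinements from the work of B. Farkas, Y. Khomskii and Z. Vidny\'anszky \cite{FKV}. The first, which goes back to Brendle, is to pass to a stage at which the given set determines a perfect set of possibilities, and to choose one outside a small set of forbidden ones. The second is mixing.

\begin{df} (see \cite{FKV})
A function $m$ from $\om$ to a countably infinite set \emph{mixes} $X\subseteq\om$ if it takes each value in that set infinitely often on $X$. The cardinal $\smix$ is the least size of a family of functions $\om\to\om$ such that every $X\in[\om]^\om$ is mixed by one of them.
\end{df}

Mixing functions give labelled families at once, but whether $\smix=\mf{s}$ is left open in \cite{FKV}. We get around this. Using the first idea, we obtain from an ordinary splitting family functions which mix \emph{relative to a limit point}, and this point can be recovered from every infinite subset of the set we construct.

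Mixing also yields MAD families of size $\aleph_1$. J. Pelayo G\'omez \cite{Pelayo} recently solved Roitman's problem by proving that $\mf{d}=\aleph_1$ implies $\mf{a}=\aleph_1$. Brendle and Raghavan had asked for more:

\begin{que}\label{qBR} (see \cite{BR})
Does $\mf{b}=\mf{s}=\aleph_1$ imply $\mf{a}=\aleph_1$?
\end{que}

We do not settle this second question, but we prove its version for $\smix$.

\begin{thm}\label{second}
If $\mf{b}=\smix=\aleph_1$, then $\mf{a}=\aleph_1$.
\end{thm}

The arguments in \cite[Section 7]{FKV} on dominating, Cohen and random reals show that $\smix\leq\min\{\mf{d},\non(\mc{M}),\non(\mc{N})\}$. Hence Theorem \ref{second} contains the theorem of \cite{Pelayo} quoted above, and it also gives, for example:

\begin{cor}
If $\mf{b}=\non(\mc{N})=\aleph_1$, then $\mf{a}=\aleph_1$.
\end{cor}

In Section \ref{prelim} we reduce Theorem \ref{main} to Theorem \ref{refine} and prepare a suitable splitting family. Section \ref{trees} contains the perfect set arguments, and in Section \ref{mainsec} we prove Theorem \ref{refine}. Section \ref{small}, which can be read on its own, is devoted to Theorem \ref{second}. Some remaining problems are collected in Section \ref{questions}.

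\section{Labelled families and splitting}\label{prelim}

We need two classical facts (see \cite{Kechris}): every coanalytic set is the union of an increasing $\om_1$-sequence of Borel sets, and every nonempty Borel set is a continuous image of $\om^\om$. In the next proof each set carries a code of the reason for which it was admitted, a device familiar from A. Miller's work \cite{Miller}.

\begin{prop}\label{reduction}
If there are $\aleph_1$ labelled families such that every $X\in[\om]^\om$ is refined by one of them, then $\acl=\aleph_1$.
\end{prop}

\begin{proof}
List these families as $(\mc{B}_\delta,\lambda_\delta)$, $\delta<\om_1$, so that each appears stationarily often. We define closed AD families $\mc{A}_\delta$ by recursion. Once $\mc{A}_\gamma$ is defined, the set
\[ \mc{A}_\gamma^\perp=\{X\in[\om]^\om:\forall\,A\in\mc{A}_\gamma\ |A\cap X|<\om\}\]
is coanalytic, and we write it as an increasing union of Borel sets $\mc{O}_{\gamma,\xi}$, $\xi<\om_1$.

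Let $\mc{A}_0$ be an infinite compact AD family. For $\delta>0$ consider the Borel set $\mc{E}_\delta=\bigcap_{\gamma<\delta}\mc{O}_{\gamma,\delta}$. If it is empty, let $\mc{A}_\delta=\emptyset$. Otherwise fix a continuous surjection $\psi_\delta:\om^\om\to\mc{E}_\delta$ and let
\[ \mc{A}_\delta=\{B\in\mc{B}_\delta:B\subseteq\psi_\delta(\lambda_\delta(B))\}.\]
This is a closed AD family contained in $\mc{A}_\gamma^\perp$ for each $\gamma<\delta$. So $\mc{A}=\bigcup_{\delta<\om_1}\mc{A}_\delta$ is an infinite AD family.

Suppose that $X\in[\om]^\om$ is almost disjoint from all members of $\mc{A}$. For each $\gamma$ pick $\rho(\gamma)$ with $X\in\mc{O}_{\gamma,\rho(\gamma)}$. By stationarity there is a $\delta>0$ closed under $\rho$ such that $(\mc{B}_\delta,\lambda_\delta)$ refines $X$. Then $X\in\mc{E}_\delta$, say $X=\psi_\delta(w)$. Take $B\in\mc{B}_\delta$ with $B\subseteq X$ and $\lambda_\delta(B)=w$. Then $B\in\mc{A}_\delta$, a contradiction.
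\end{proof}

\begin{exa}\label{mixexa}
Let $m:\om\to\om^{<\om}\times\om^{<\om}$. Let $\mc{B}$ consist of the sets $B=\{b_0<b_1<\dots\}$ for which there is a $w=\lambda(B)\in\om^\om$ such that
\[ m(b_n)=\big((b_i)_{i<n},\,w\res n\big)\quad\text{for every }n.\]
Then $\mc{B}$ is closed and $\lambda$ is continuous. Two members of $\mc{B}$ agree below any common point, so $\mc{B}$ is AD. Choosing the $b_n$ one by one, we see that $(\mc{B},\lambda)$ refines every set mixed by $m$. In particular, Theorem \ref{refine} holds under $\mathrm{CH}$.
\end{exa}

The following lemma is in the spirit of arguments from \cite{KW} and \cite{MRS}.

\begin{lem}\label{infmany}
There is a family $\mc{S}\subseteq\mc{P}(\om)$ of size $\mf{s}$ such that for every sequence $(Y_n)_{n\in\om}$ in $[\om]^\om$, some $S\in\mc{S}$ splits $Y_n$ for infinitely many $n$.
\end{lem}

\begin{proof}
Assume first that $\mf{s}=\mf{d}$. For each $f$ in a dominating family of size $\mf{d}$, partition $\om$ into finite intervals $I$ with $\max I\geq f(\min I)$, and put the union of every second interval into $\mc{S}$. If, for almost all $k$, the interval $[k,f(k)]$ meets $Y_0,\dots,Y_k$, then the set associated with $f$ splits every $Y_n$.

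Now let $\mf{s}<\mf{d}$ and let $\mc{S}_0$ be a splitting family of size $\mf{s}$. It suffices to find an infinite $Y$ such that $\mc{S}_0$ has the required property for sequences in $[Y]^\om$, because we can pull $\mc{S}_0$ back along a bijection $\om\to Y$. If there is no such $Y$, we can choose infinite sets $Y_t$, $t\in\om^{<\om}$, with $Y_{t^\frown n}\subseteq Y_t$, and functions $g_S:\om^{<\om}\to\om$, $S\in\mc{S}_0$, such that $S$ does not split $Y_{t^\frown n}$ when $n\geq g_S(t)$. Each of the sets
\[ \{x\in\om^\om:\forall\,i\ x(i)<g_S(x\res i)\}\]
is compact, so some $x$ lies in none of them. Then no member of $\mc{S}_0$ splits an infinite pseudointersection of $\{Y_{x\res i}:i\in\om\}$, a contradiction.
\end{proof}

\section{Trees of cluster points}\label{trees}

In this section and the next one we assume that $\mf{s}=\aleph_1<\mf{c}$. Let $\mc{S}=\{S_\xi:\xi<\om_1\}$ be as in Lemma \ref{infmany}; in particular, it is a splitting family. For $k\in\om$ define $\chi_k\in2^{\om_1}$ by $\chi_k(\xi)=1$ iff $k\in S_\xi$. For every countable limit ordinal $\delta$ fix a strictly increasing sequence $(\delta_j)_{j\in\om}$ cofinal in $\delta$.

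Fix $X\in[\om]^\om$. For $\gamma<\om_1$ let $K_\gamma$ be the set of those $z\in2^\gamma$ each neighbourhood of which contains $\chi_k\res\gamma$ for infinitely many $k\in X$. It is a nonempty compact set. By compactness, restriction maps $K_{\gamma'}$ onto $K_\gamma$ whenever $\gamma\leq\gamma'$. Let $K_{<\delta}=\bigcup_{\gamma<\delta}K_\gamma$ and $K=K_{<\om_1}$.

\begin{fact}\label{perfect}
Every $z\in K$ has $\mf{c}$ extensions in $K$.
\end{fact}

\begin{proof}
If $z\in K_\gamma$, then $\chi_k\res\gamma$ converges to $z$ along some infinite $Y\subseteq X$. Let $S_\xi$ split $Y$. Then $\xi\geq\gamma$, and cluster points along $Y\cap S_\xi$ and $Y\setminus S_\xi$ give two distinct extensions of $z$ in $K_{\xi+1}$. Iterating, we embed $2^{<\om}$ into $K$ above $z$, below some countable level $\gamma'$. By compactness, the union of each branch of this copy of $2^{<\om}$ extends to an element of $K_{\gamma'}$.
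\end{proof}

The level $\gamma'$ depends on $z$. The next lemma, a Namba style argument, bounds these levels on a large subtree.

\begin{lem}\label{namba}
There are a countable limit ordinal $\delta$, integers $j(\sigma)$, and points $q_\sigma\in K_{\delta_{j(\sigma)}}$ for $\sigma\in\om_2^{<\om}$, such that for every $\sigma$
\begin{itemize}
\item[(i)] $j(\sigma^\frown\alpha)$ is greater than $j(\sigma)$ and does not depend on $\alpha$;
\item[(ii)] the $q_{\sigma^\frown\alpha}$, $\alpha<\om_2$, extend $q_\sigma$ and have pairwise distinct restrictions to $\delta_{j(\sigma)+1}$.
\end{itemize}
\end{lem}

\begin{proof}
Call a nonempty $T\subseteq K$ \emph{wide} if each of its elements has at least $\aleph_2$ extensions in $T$.

\begin{claim}
For some $\delta<\om_1$ the set $K_{<\delta}$ has a wide subset.
\end{claim}

\begin{proof}[Proof of the Claim.]
Suppose not. Successively removing witnesses to the failure of wideness, we obtain for each $\delta<\om_1$ a well-order $<_\delta$ of $K_{<\delta}$ in which every $z$ is followed by at most $\aleph_1$ of its extensions. Thus, given $z\in K$, at most $\aleph_1$ extensions of $z$ follow $z$ in at least one of these orders. By Fact \ref{perfect} and $\mf{c}>\aleph_1$, some proper extension of $z$ is not among them. Repeating this choice we get $z_0\subsetneq z_1\subsetneq\dots$ in $K$, and this sequence is $<_\delta$-decreasing as soon as $K_{<\delta}$ contains it. This is impossible.
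\end{proof}

Let $\delta$ be the least such ordinal and let $T\subseteq K_{<\delta}$ be wide. For $z\in T$, the set of extensions of $z$ in $T$ is wide and has no maximal element. So, by minimality, $\delta$ is a limit ordinal and the lengths of these extensions are cofinal in $\delta$.

Let $T_j=\{z\res\delta_j:z\in T$ has length $\geq\delta_j\}$, and call $t\in T_j$ \emph{branching} if it has at least $\aleph_2$ extensions in $T_{j+1}$. Every $t\in T_j$ has $\aleph_2$ extensions of a common length in $T$, and hence $\aleph_2$ extensions in some $T_{j'}$. Therefore $t$ has a branching extension, possibly itself. Let $q_\emptyset$ be branching. Given a branching $q_\sigma\in T_{j(\sigma)}$, take $\aleph_2$ of its extensions in $T_{j(\sigma)+1}$, extend each to a branching node, and keep $\aleph_2$ of these nodes lying in the same $T_{j'}$. They are the $q_{\sigma^\frown\alpha}$.
\end{proof}

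From this tree we extract a point $r$ which can be perturbed on infinitely many levels independently.

\begin{prop}\label{structure}
There are a countable limit ordinal $\delta$, a point $r\in2^\delta$, integers $j_0<j_1<\dots$, nonempty sets $C_{n,i}\subseteq C_n\subseteq K_\delta$, and points $u_{n,i}\in2^{\delta_{j_{n+1}}}$ $(n,i\in\om)$ such that
\begin{itemize}
\item[(a)] every element of $C_n$ extends $r\res\delta_{j_n}$;
\item[(b)] every element of $C_{n,i}$ extends $u_{n,i}$, and $u_{n,i}$ differs from $r$ somewhere below $\delta_{j_n+1}$;
\item[(c)] every open set which meets $C_{n+1}$ meets $C_{n,i}$ for almost all $i$.
\end{itemize}
\end{prop}

\begin{proof}
Take the objects from Lemma \ref{namba} and write $[q]=\{y\in2^\delta:q\subseteq y\}$. A clopen $U\subseteq2^\delta$ depends only on coordinates below some $\delta_n$. Since $j(\sigma)\geq|\sigma|$, if $|\sigma|\geq n$ then $[q_\sigma]$ is contained in $U$ or disjoint from $U$; we call $U$ \emph{$\sigma$-large} in the first case. For shorter $\sigma$ we proceed by downward recursion, using the rule
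\[ U\text{ is $\sigma$-large}\iff U\text{ is $\sigma^\frown\alpha$-large for $\aleph_2$ many }\alpha.\]
The resulting notion does not depend on $n$ and obeys this rule for all $\sigma$.

By downward induction, the clopen sets which are not $\sigma$-large form a proper ideal. Let $C_\sigma$ be the complement of their union. It is a nonempty compact set, and a clopen set meets $C_\sigma$ iff it is $\sigma$-large. A $\sigma$-large set contains $[q_\tau]$ for some $\tau\supseteq\sigma$, so it meets the closed set $K_\delta\cap[q_\sigma]$. Hence $C_\sigma\subseteq K_\delta\cap[q_\sigma]$.

There are only countably many clopen sets, so $C_{\sigma^\frown\alpha}\subseteq C_\sigma$ for all but at most $\aleph_1$ ordinals $\alpha$. The space of compact subsets of $2^\delta$ is separable and metrizable in the Vietoris topology. Therefore among the remaining ordinals we find pairwise distinct $\alpha^\sigma,\beta^\sigma_0,\beta^\sigma_1,\dots$ such that $C_{\sigma^\frown\beta^\sigma_i}$ converges to $C_{\sigma^\frown\alpha^\sigma}$.

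Let $\sigma_0=\emptyset$, $\sigma_{n+1}={\sigma_n}^\frown\alpha^{\sigma_n}$ and $\sigma_{n,i}={\sigma_n}^\frown\beta_i^{\sigma_n}$. Then $r=\bigcup_nq_{\sigma_n}$, $j_n=j(\sigma_n)$, $C_n=C_{\sigma_n}$, $C_{n,i}=C_{\sigma_{n,i}}$ and $u_{n,i}=q_{\sigma_{n,i}}$ are as required.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{refine}}\label{mainsec}

By Proposition \ref{reduction} and Example \ref{mixexa}, it remains to prove Theorem \ref{refine} when $\mf{c}>\aleph_1$. We keep the notation of Section \ref{trees}.

For every countable limit $\delta$ fix an injection $e_\delta:\delta\to\om$. For $y,z\in2^\delta$ let
\[ \Delta_l(y,z)=\min\{e_\delta(\xi):\xi<\delta_l,\ y(\xi)\ne z(\xi)\},\qquad \Delta(y,z)=\min_{l\in\om}\Delta_l(y,z),\]
where $\min\emptyset=\infty$. Thus $\Delta_l(y,z)$ is symmetric, is nonincreasing in $l$, and makes sense whenever $y$ and $z$ are defined on $\delta_l$. The sets $\{y':\Delta(y,y')>t\}$, $t\in\om$, form a clopen base at $y$. We will repeatedly use the following observation:
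\begin{equation}\tag{$*$}
\text{if }\Delta(y,y')>\Delta_l(y,z),\text{ then }\Delta_{l'}(y',z)=\Delta_{l'}(y,z)\text{ for all }l'\geq l.
\end{equation}

A \emph{parameter} is a quadruple $(\delta,p,S,S')$ where $\delta<\om_1$ is a limit ordinal, $p\in\om$ and $S,S'\in\mc{S}$. There are $\aleph_1$ parameters. Given one, define
\[ \kappa(y,z)=\big|\{l\geq p:\Delta_l(y,z)>\Delta_{l+1}(y,z),\ \Delta_l(y,z)\in S,\ \Delta_{l+1}(y,z)\in S'\}\big|.\]
This number is finite. The next lemma says that $k\mapsto\kappa(\chi_k\res\delta,r)$ can serve as a mixing function on $X$. We count \emph{pairs} of consecutive differences because this produces a product of two bits which we control separately, and the other terms cannot cancel such a product.

\begin{lem}\label{relmix}
For every $X\in[\om]^\om$ there are a parameter $(\delta,p,S,S')$ and an $r\in2^\delta$ with the following property. If $O$ is an open neighbourhood of $r$ and $R$ is a residue class modulo a power of $2$, then for infinitely many $k\in X$ the point $y=\chi_k\res\delta$ satisfies
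\begin{equation}\label{goal}
y\in O,\qquad \Delta_p(y,r)<\infty,\qquad \kappa(y,r)\in R.
\end{equation}
\end{lem}

\begin{proof}
Apply Proposition \ref{structure} to $X$ and let $p=j_0+1$. By (a)--(c), $u_{n,i}$ converges to $r\res\delta_{j_{n+1}}$ as $i\to\infty$. Together with (b), this shows that for $j_n<l\leq j_{n+1}$ the numbers $\Delta_l(u_{n,i},r)$ are finite and tend to infinity with $i$. So the sets
\[ D_n=\{\Delta_{j_{n+1}}(u_{n,i},r):i\in\om\},\qquad D'_n=\{\Delta_{j_n+1}(u_{n,i},r):i\in\om\}\]
are infinite. Using the property of $\mc{S}$ twice, we find $S,S'\in\mc{S}$ and an infinite $H\subseteq\om\setminus\{0\}$ such that $S$ splits $D_n$ and $S'$ splits $D'_{n+1}$ for every $n\in H$. We may assume that distinct elements of $H$ differ by at least $3$. This determines the parameter.

To each pair $(n,i)$ we assign a triple $(g,s,s')$:
\begin{itemize}
\item $g$ is the number of $l$ with $j_n<l<j_{n+1}$ such that $\Delta_l(u_{n,i},r)>\Delta_{l+1}(u_{n,i},r)$, the former is in $S$, and the latter is in $S'$;
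\item $s=1$ if $\Delta_{j_{n+1}}(u_{n,i},r)\in S$, and $s=0$ otherwise;
\item $s'=1$ if $\Delta_{j_n+1}(u_{n,i},r)\in S'$, and $s'=0$ otherwise.
\end{itemize}
A triple is \emph{$n$-admissible} if it is assigned to $(n,i)$ for infinitely many $i$. For fixed $n$ only finitely many triples occur, so $n$-admissible triples exist. If $n\in H$, then both values of $s$ occur in $n$-admissible triples, and both values of $s'$ occur in $(n+1)$-admissible triples.

Now let $O$ and $R$ be given, where $R$ is a class modulo $2^v$. Take $H'\subseteq H$ of size $2^v$. By (a), there is an $N>\max H'+1$ with $C_N\subseteq O$. Fix $y_N\in C_{N,0}$. Let $s'_N$ be the last entry of the triple of $(N,0)$, and let $G$ be the number of those $l>j_N$ which are counted in $\kappa(y_N,r)$.

\begin{claim}
If $(g_n,s_n,s'_n)$ is $n$-admissible for each $n<N$, then there is a $y_0\in K_\delta\cap O$ such that $\Delta_p(y_0,r)<\infty$ and
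\begin{equation}\label{sum}
\kappa(y_0,r)=G+\sum_{n<N}(g_n+s_ns'_{n+1}).
\end{equation}
\end{claim}

\begin{proof}[Proof of the Claim.]
Let $i_N=0$. We choose $i_n$ and $y_n\in C_{n,i_n}\cap O$ for $n=N-1,\dots,0$. Given $y_{n+1}$, let $L=j_{n+1}$ and $t=\Delta_{L+1}(y_{n+1},r)$, which is finite by (b). The open set $\{y\in O:\Delta(y,y_{n+1})>t\}$ contains $y_{n+1}\in C_{n+1}$. By (c), it contains a point $y_n\in C_{n,i_n}$ for some $i_n$ such that the triple of $(n,i_n)$ is $(g_n,s_n,s'_n)$. By $(*)$,
\[ \Delta_l(y_n,r)=\Delta_l(y_{n+1},r)\quad\text{for all }l>L.\]
Moreover, $y_{n+1}$ agrees with $r$ below $\delta_L$ by (a), so
\[ \Delta_L(y_n,r)=\Delta_L(y_n,y_{n+1})>t=\Delta_{L+1}(y_n,r).\]

Consequently $\Delta_l(y_0,r)=\Delta_l(y_n,r)$ whenever $n\leq N$ and $l>j_n$. For $j_n<l\leq j_{n+1}$ this value is $\Delta_l(u_{n,i_n},r)$; in particular, $\Delta_p(y_0,r)<\infty$. In $\kappa(y_0,r)$, for each $n<N$, the indices $j_n<l<j_{n+1}$ contribute $g_n$. The index $l=j_{n+1}$, at which we arranged a strict drop, contributes $s_ns'_{n+1}$. The indices $l>j_N$ contribute $G$.
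\end{proof}

We show that \eqref{sum} can be given any value modulo $2^v$. Fix admissible triples at all positions below $N$ outside $\{n,n+1:n\in H'\}$. Since the elements of $H'$ are at least $3$ apart, \eqref{sum} becomes a constant plus $\sum_{n\in H'}\Phi_n$, where
\[ \Phi_n=(s_{n-1}s'_n+g_n)+s_ns'_{n+1}+(g_{n+1}+s_{n+1}s'_{n+2})\]
and $s_{n-1}$, $s'_{n+2}$ are already fixed. The first bracket depends only on the triple at $n$, and the second only on the triple at $n+1$. Choose $n$-admissible triples with $s_n=0,1$ and $(n+1)$-admissible triples with $s'_{n+1}=0,1$, and let $\Phi_n^{ab}$ be the value of $\Phi_n$ for $s_n=a$, $s'_{n+1}=b$. Then
\[ \Phi_n^{11}-\Phi_n^{10}-\Phi_n^{01}+\Phi_n^{00}=1.\]
So $\Phi_n$ has two possible values with odd difference, and the choices for distinct $n\in H'$ are independent. If $\Sigma$ is a nonempty proper subset of $\mathbb{Z}/2^v\mathbb{Z}$ and $d$ is odd, then $\Sigma\cup(\Sigma+d)$ is strictly larger than $\Sigma$. As $|H'|=2^v$, all residues are attained.

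Hence some $y_0\in K_\delta$ satisfies \eqref{goal}. By $(*)$, so does every point in a neighbourhood of $y_0$. By the definition of $K_\delta$, this neighbourhood contains $\chi_k\res\delta$ for infinitely many $k\in X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{refine}.]
Fix $\nu:\om\to\om^{<\om}\times\om^{<\om}$ such that every fiber of $\nu$ contains a residue class modulo a power of $2$. (Send the numbers congruent to $2^v$ modulo $2^{v+1}$ to the $v$th pair.)

For a parameter $(\delta,p,S,S')$ let $\mc{B}$ consist of the sets $B=\{b_0<b_1<\dots\}$ such that, with $y_n=\chi_{b_n}\res\delta$,
\begin{itemize}
\item[(B1)] $\Delta_p(y_n,y_{n+1})<\Delta(y_{n+1},y_{n+2})$ for every $n$;
\item[(B2)] there is a $w=\lambda(B)\in\om^\om$ with $\nu(\kappa(y_n,y_{n+1}))=\big((b_i)_{i<n},w\res n\big)$ for every $n$.
\end{itemize}
A failure of either condition is witnessed by a finite initial segment of $B$, and $w\res n$ is determined by $b_n$ and $b_{n+1}$. So $\mc{B}$ is closed in $[\om]^\om$ and $\lambda$ is continuous.

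We check that $\mc{B}$ is AD. Let $B\in\mc{B}$. By (B1), the numbers $\Delta(y_n,y_{n+1})$ are strictly increasing. So $y_n$ converges to a point $r_B$, and
\[ \Delta(y_{n+1},r_B)\geq\Delta(y_{n+1},y_{n+2})>\Delta_p(y_n,y_{n+1}).\]
By $(*)$, $\kappa(y_n,y_{n+1})=\kappa(y_n,r_B)$. Suppose that $B,B'\in\mc{B}$ have infinite intersection. Then $r_B=r_{B'}$. For $k\in B\cap B'$, the first coordinate of $\nu(\kappa(\chi_k\res\delta,r_B))$ enumerates both $B\cap k$ and $B'\cap k$. Hence $B=B'$.

We have defined $\aleph_1$ labelled families. Given $X\in[\om]^\om$, take the parameter and the point $r$ from Lemma \ref{relmix}, and let $w\in\om^\om$. By that lemma, we can recursively choose $b_0<b_1<\dots$ in $X$ such that the points $y_n=\chi_{b_n}\res\delta$ satisfy
\[ \Delta_p(y_n,r)<\Delta(y_{n+1},r),\qquad \nu(\kappa(y_n,r))=\big((b_i)_{i<n},w\res n\big).\]
By $(*)$, $\Delta_l(y_n,y_{n+1})=\Delta_l(y_n,r)$ for all $l\geq p$. Therefore $\Delta(y_n,y_{n+1})=\Delta(y_n,r)$ and $\kappa(y_n,y_{n+1})=\kappa(y_n,r)$, and (B1) and (B2) follow. Thus $\{b_n:n\in\om\}$ is a member of $\mc{B}$ with label $w$, that is, $(\mc{B},\lambda)$ refines $X$.
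\end{proof}

\section{On MAD families of size $\aleph_1$}\label{small}

We turn to Theorem \ref{second}, so assume that $\mf{b}=\smix=\aleph_1$. Fix an unbounded family $\{f_\eta:\eta<\om_1\}\subseteq\om^\om$.

Recursively choose sets $E_\gamma=\{0=e^\gamma_0<e^\gamma_1<\dots\}$, $\gamma<\om_1$, such that $E_\gamma\subseteq^*E_\beta$ for $\beta<\gamma$ and $e^\gamma_{i+1}>\max\{f_\gamma(i),e^\gamma_i+2^{e^\gamma_i}\}$. Let $P_\gamma$ be the partition of $\om$ into the intervals $[e^\gamma_i,e^\gamma_{i+1})$. Then:
\begin{itemize}
\item[(P1)] If $\beta<\gamma$, then almost every interval of $P_\beta$ is contained in an interval of $P_\gamma$.
\item[(P2)] For every $g\in\om^\om$ there is a $\gamma$ such that $g(\min I)\leq\max I$ for infinitely many $I\in P_\gamma$.
\end{itemize}
For (P2) we may assume that $g$ is increasing and $g(n)>n$. If $\gamma$ is not as required, then $e^\gamma_{i+1}\leq g(e^\gamma_i)$ for almost all $i$, so $f_\gamma(i)$ is eventually below the iterate $g^{2i}(0)$. This cannot hold for every $\gamma$.

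The next fact is proved like its analogue for splitting families in \cite{KW}.

\begin{fact}
There are functions $m_\xi:\om\to\om$, $\xi<\om_1$, such that for every countable subfamily of $[\om]^\om$ a single $m_\xi$ mixes all its members.
\end{fact}

\begin{proof}
For $m$ in a family witnessing $\smix=\aleph_1$ and for $\gamma<\om_1$, take the function with constant value $m(\min I)$ on each $I\in P_\gamma$. Given infinite sets $Y_j$, $j\in\om$, by (P2) there is a $\gamma$ such that infinitely many $I\in P_\gamma$ meet $Y_j$ for all $j\leq\min I$. Choose $m$ mixing the set of left endpoints of these intervals.
\end{proof}

Adding one function to the list, we may assume that $m_0(k)=k-\min I$ for $k\in I\in P_0$. For $Z\subseteq\om$ and a finite interval $I$ let
\[ d_\xi(Z,I)=2^{-\min I}\cdot\big|m_\xi[Z\cap I]\cap[0,2^{\min I})\big|.\]
This is monotone and subadditive in $Z$. We say that $Y$ is \emph{$(\xi,\gamma)$-full} if $d_\xi(Y,I)=1$ for infinitely many $I\in P_\gamma$. By (P2) and (P1), a set mixed by $m_\xi$ is $(\xi,\gamma)$-full for all sufficiently large $\gamma$. For $\delta<\om_1$ define
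\[ \mc{J}_\delta=\Big\{Z\subseteq\om:\lim_{I\in P_\gamma}d_\xi(Z,I)=0\text{ whenever }\xi\leq\gamma\leq\delta\Big\}.\]
These ideals decrease with $\delta$, and $\om\notin\mc{J}_0$. They are P-ideals: if $Z_i\in\mc{J}_\delta$ for $i\in\om$, remove from $Z_i$ a finite set so that $d_\xi(Z_i,I)<2^{-i}$ for the first $i$ relevant pairs $(\xi,\gamma)$ and all $I\in P_\gamma$; the union of the resulting sets is in $\mc{J}_\delta$.

Part (a) of the following lemma adapts D. Raghavan's upper bound for $\mathrm{cov}^*$ of the density zero ideal \cite{Raghavan}. The point of part (b) is that one map works for all $Z$.

\begin{lem}\label{hit}
Let $\delta<\om_1$.
\begin{itemize}
\item[(a)] There is a $\subseteq^*$-increasing sequence $(T^\delta_\alpha)_{\alpha<\om_1}$ in $\mc{J}_\delta$ such that for any infinite sets $Y_j$, $j\in\om$, some $T^\delta_\alpha$ has infinite intersection with every $Y_j$.
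\item[(b)] There is a set $\mc{R}_\delta$ of at most $\aleph_1$ maps $\mc{J}_\delta\to\mc{J}_\delta$ such that if $\xi\leq\delta$ and $Y$ is $(\xi,\delta)$-full, then for some $R\in\mc{R}_\delta$ the set $(Y\cap R(Z))\setminus Z$ is infinite for every $Z\in\mc{J}_\delta$.
\end{itemize}
\end{lem}

\begin{proof}
Fix finite sets $\emptyset=F^\delta_0\subseteq F^\delta_1\subseteq\dots$ with union $\delta+1$. Write $k\sim_nk'$ if $m_\xi(k)\equiv m_\xi(k')\pmod{2^n}$ for all $\xi\in F^\delta_n$. The relation $\sim_n$ has a finite number $c_n$ of classes, $c_0=1$, and $\sim_{n+1}$ refines $\sim_n$. Let $\varepsilon_n=1/(c_0c_1\cdots c_n)$.

Let $\zeta,\eta<\om_1$ and $Z\in\mc{J}_\delta$. Choose $0=t_0<t_1<\dots$ such that $t_{n+1}>f_\eta(n)$ and
\[ d_\xi(Z,I)<\varepsilon_n\quad\text{whenever }\xi\in F^\delta_n,\ I\in P_\delta,\ \min I\geq t_n.\]
For $I\in P_\delta$ let $\ell(I)=\max\{n:t_n\leq\min I\}$. Then $\ell(I)\to\infty$, and $\ell(I)\leq n$ if $\min I\leq f_\eta(n)$. Define
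\[ R_{\zeta,\eta}(Z)=\bigcup_{I\in P_\delta}\{k\in I:k\sim_{\ell(I)}m_\zeta(\min I)\}.\]
This set is in $\mc{J}_\delta$. Indeed, let $\xi\leq\gamma\leq\delta$ and $\xi\in F^\delta_n$. Almost every $I\in P_\gamma$ has $\min I\geq n$ and lies in some $J\in P_\delta$ with $\ell(J)\geq n$. Then $m_\xi$ is constant modulo $2^n$ on $R_{\zeta,\eta}(Z)\cap I$, so $d_\xi(R_{\zeta,\eta}(Z),I)\leq2^{-n}$.

\smallskip
(a): As $\mc{J}_\delta$ is a P-ideal, we can choose the sequence so that each $R_{\zeta,\eta}(\emptyset)$ is almost contained in some $T^\delta_\alpha$. Given the sets $Y_j$, for $j\leq n$ pick a $\sim_n$-class $Q_{j,n}$ having infinite intersection with $Y_j$. Take $\zeta$ such that for all $j\leq n$ the function $m_\zeta$ mixes the set of left endpoints of those intervals of $P_\delta$ which meet $Y_j\cap Q_{j,n}$. Among these intervals choose $I_{j,n}$ with $\min I_{j,n}\geq n$ and $m_\zeta(\min I_{j,n})\in Q_{j,n}$. Take $\eta$ such that $f_\eta(n)\geq\max_{j\leq n}\min I_{j,n}$ for infinitely many $n$. For these $n$ and all $j\leq n$, the set $R_{\zeta,\eta}(\emptyset)$ contains $I_{j,n}\cap Q_{j,n}$. So it has infinite intersection with every $Y_j$.

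\smallskip
(b): Let $\mc{R}_\delta=\{R_{\zeta,\eta}:\zeta,\eta<\om_1\}$. Call $I\in P_\delta$ \emph{good} if $d_\xi(Y,I)=1$. For good $I$, subadditivity gives classes $Q^I_0\supseteq Q^I_1\supseteq\dots$ of $\sim_0,\sim_1,\dots$ with $d_\xi(Y\cap Q^I_n,I)\geq\varepsilon_n$. For each $n$, infinitely many good intervals have the same $Q^I_n$; fix such a set of intervals. Let $m_\zeta$ mix the set of their left endpoints for every $n$. Then there are good intervals $I_n$ with $\min I_n\geq n$ and $m_\zeta(\min I_n)\in Q^{I_n}_n$. Take $\eta$ such that $f_\eta(n)\geq\min I_n$ for infinitely many $n$, and let $R=R_{\zeta,\eta}$.

Let $Z\in\mc{J}_\delta$, and let $\ell$ be the function used to define $R(Z)$. Consider any $n$ with $f_\eta(n)\geq\min I_n$ which is so large that $\xi\in F^\delta_l$ for $l=\ell(I_n)$. Then $l\leq n$, so $R(Z)\cap I_n=Q^{I_n}_l\cap I_n$, and
\[ d_\xi(Y\cap R(Z),I_n)\geq\varepsilon_l>d_\xi(Z,I_n).\]
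Hence $(Y\cap R(Z))\setminus Z$ meets $I_n$ for infinitely many $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}.]
List all triples $(\delta,\eta,R)$ with $\delta,\eta<\om_1$ and $R\in\mc{R}_\delta$ as $(\delta(\alpha),\eta(\alpha),R_\alpha)$, $\alpha<\om_1$, in such a way that $\delta(\alpha)\leq\alpha$. We define $Z_\alpha,A_\alpha\in\mc{J}_{\delta(\alpha)}$ by recursion. Once $A_\gamma$ is known for all $\gamma<\delta$, let
\[ V_{\delta,n}=\bigcap\{T^\gamma_\delta\setminus A_\gamma:\gamma\in F^\delta_n\cap\delta\},\qquad U_{\delta,\eta}=\bigcup_{n\in\om}\big(V_{\delta,n}\cap[0,f_\eta(n)]\big),\]
where the empty intersection is $\om$. Since $V_{\delta,n}$ decreases with $n$, we have $U_{\delta,\eta}\subseteq^*T^\gamma_\delta\setminus A_\gamma$ for every $\gamma<\delta$.

At stage $\alpha$ let $\delta=\delta(\alpha)$. Choose $Z_\alpha\in\mc{J}_\delta$ which almost contains $T^\delta_\alpha$ and every $A_\beta$ with $\beta<\alpha$ and $\delta(\beta)\geq\delta$. This is possible because all these sets belong to the P-ideal $\mc{J}_\delta$. Put
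\[ A_\alpha=\big(U_{\delta,\eta(\alpha)}\cap R_\alpha(Z_\alpha)\big)\setminus Z_\alpha.\]

Let $\beta<\alpha$, $\gamma=\delta(\beta)$ and $\delta=\delta(\alpha)$. If $\gamma\geq\delta$, then $A_\beta\subseteq^*Z_\alpha$. If $\beta<\delta$, then $A_\beta$ is almost disjoint from $U_{\delta,\eta(\alpha)}$. In the remaining case $\gamma<\delta\leq\beta$, and
\[ A_\alpha\subseteq^*T^\gamma_\delta\subseteq^*T^\gamma_\beta\subseteq^*Z_\beta.\]
In each case $A_\alpha\cap A_\beta$ is finite. So the infinite $A_\alpha$ form an AD family $\mc{A}$.

Suppose that an infinite $X$ has finite intersection with every $A_\alpha$, and let $m_\xi$ mix $X$. Let $F\subseteq\om_1$ be finite. Apply Lemma \ref{hit}(a) successively for each $\gamma\in F$, each time to the fibers of $m_\xi$ in the set obtained so far. We find an $\alpha$ such that $m_\xi$ mixes $X\cap\bigcap_{\gamma\in F}T^\gamma_\alpha$. Fullness is not affected by finite changes, so there is a $\theta(F)<\om_1$ such that
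\[ X\cap\bigcap_{\gamma\in F}(T^\gamma_\delta\setminus A_\gamma)\text{ is $(\xi,\delta)$-full for all }\delta\geq\theta(F).\]
Choose $\delta\geq\xi$ such that $\theta(F)\leq\delta$ for every finite $F\subseteq\delta$. Then each $X\cap V_{\delta,n}$ is $(\xi,\delta)$-full. Pick $I_n\in P_\delta$ with $\min I_n\geq n$ and $d_\xi(X\cap V_{\delta,n},I_n)=1$, and take $\eta$ such that $f_\eta(n)\geq\max I_n$ for infinitely many $n$. Then $Y=X\cap U_{\delta,\eta}$ is $(\xi,\delta)$-full. Let $R$ be given by Lemma \ref{hit}(b) for $Y$, and let $(\delta,\eta,R)$ appear at stage $\alpha$. Then $X\cap A_\alpha=(Y\cap R(Z_\alpha))\setminus Z_\alpha$ is infinite, a contradiction.

So $\mc{A}$ is maximal. It is infinite, because $\mc{A}\subseteq\mc{J}_0$ and $\om\notin\mc{J}_0$. Hence $\mf{a}=\aleph_1$.
\end{proof}

\section{Related questions}\label{questions}

The functions of Lemma \ref{relmix} depend on the point $r$. A closed family can accommodate all values of $r$ at once, but we do not see how to do this with $\aleph_1$ single sets. By Theorem \ref{second}, Question \ref{qBR} would be settled by a positive answer to the following special case of the problem from \cite{FKV}.

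\begin{que}
Does $\mf{b}=\mf{s}=\aleph_1$ imply $\smix=\aleph_1$?
\end{que}

The families constructed in \cite{RS} from $\mf{d}=\aleph_1$ are compact, whereas a labelled family which refines some set maps continuously onto $\om^\om$.

\begin{que}
If $\mf{s}=\aleph_1$, is some MAD family the union of $\aleph_1$ compact sets?
\end{que}

The arguments of Section \ref{trees} use that $2^\delta$ is metrizable for $\delta<\mf{s}$.

\begin{que}
Are there always $\mf{s}$ labelled families such that every infinite subset of $\om$ is refined by one of them?
\end{que}

\end{document}
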